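\documentclass[12pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Dual Representation of Correlated Perfection]{A Short Proof of the Dual Representation of Correlated Perfect Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kline, Huang, and Man characterize correlated perfect equilibrium in terms of restricted dual vectors, using Farkas' Lemma. We give a short, self-contained proof of their theorem. Let the mediator minimize the sum of squared positive regrets, subject to recommending every strategy profile with probability at least $1/k$. If the equilibrium is not correlated perfect, then any limit point of the normalized positive regrets is a dual vector that certifies this. The proof needs only compactness and a first-order condition.\\

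\noindent \textbf{Keywords:} Correlated Equilibrium, Perfection, Dual Vectors, Regret

\noindent \textbf{JEL classification codes:} C72
\end{abstract}

\maketitle

\section{Introduction}
In a correlated equilibrium \citep{Aumann1974}, no player gains by disobeying the private recommendation of a mediator. \citet*{KHM2026}, henceforth KHM, call such an equilibrium a \emph{correlated perfect equilibrium} (CPE) if the recommendations it uses stay optimal along some sequence of vanishing, full-support perturbations. Their main theorem says that there is only one obstacle to this property: a way of deviating from those recommendations whose total gain is nonnegative at every strategy profile and positive at some profile. It is easy to see that such deviations rule out perfection. But when perfection fails, where do the deviations come from?

KHM obtain them from Farkas' Lemma. They encode the incentive and positivity constraints in a block matrix, apply the lemma, and convert the resulting multipliers into deviation plans. The existence question itself is left to the lemma, which they cite.

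In this note, we construct the deviations directly (Theorem~\ref{thm:dual}). A mediator who is forced to tremble makes the players' regrets as small as possible in the least-squares sense, and the players deviate in proportion to the regrets that remain. We then let the trembles vanish. The argument covers every finite game and uses no theorem of the alternative, separation theorem, minimax theorem, or fixed-point theorem. Even so, it is shorter than KHM's reduction to Farkas' Lemma.

After a review of related work, Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:dual} states the theorem and illustrates the construction. Section~\ref{sec:farkas} shows that Farkas' Lemma is a special case of the theorem. The proof of the theorem is in the Appendix.

\subsection*{Related Literature}
Duality arguments for correlated equilibrium go back to \citet{HS1989} and \citet{NM1990}, and dual vectors are studied further by \citet{Myerson1997}. The result proved here is Theorem~1 of KHM, and theirs is the only earlier proof we know of. We keep two of their steps: the averaging argument for the easy direction, and the use of a single full-support distribution to build a supporting sequence. What we replace is the duality step.

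The tools we use for that step are known. Lower bounds on probabilities are the perturbations of \citet{Selten1975}. Deviating in proportion to positive regret, with the sum of squared positive regrets as a potential, is the idea of regret matching \citep{HM2000}. Obtaining multipliers as limits of normalized constraint violations is the penalty method of \citet{McShane1973}. Closest to our argument are \citet{Hestenes1975} and \citet{BO2002}, who use the fact that constraints with positive limiting multipliers are violated along the approximating sequence. Our contribution is to combine these ideas into a direct proof of KHM's theorem.

One could also make KHM's proof self-contained by adding an elementary proof of Farkas' Lemma. Least-squares proofs of the lemma minimize over an unbounded cone, and so need a separate argument that the minimum is attained. \citet{Dax1997} uses an active-set method for this, and \citet{Kager2022} uses representations of minimal support. Other proofs proceed by induction or by eliminating variables \citep[see][]{Tucker1956,vS2022}. We need none of these arguments, because we minimize only over compact sets.

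\section{Preliminaries}\label{sec:prelim}
Fix a finite game with players $i\in N$, strategy sets $S_i$, and payoffs $u_i:S\to\R$, where $S=\prod_{i\in N}S_i$. A distribution $\mu\in\Delta S$ is \emph{completely mixed} if $\mu(s)>0$ for all $s$. We write $x^+=\max\{x,0\}$. For vectors, positive parts and inequalities are taken coordinatewise, and $\|\cdot\|$ is the Euclidean norm.

A \emph{deviation} is a triple $j=(i,s_i,t_i)$, where $s_i$ and $t_i$ are distinct strategies of player~$i$. Its \emph{regret} under $\mu$ is the ex-ante gain from playing $t_i$ whenever $s_i$ is recommended:
\[
R_j(\mu):=\sum_{s_{-i}\in S_{-i}}\mu(s_i,s_{-i})\bigl[u_i(t_i,s_{-i})-u_i(s_i,s_{-i})\bigr].
\]
This is linear in $\mu$. A distribution $\rho$ is a \emph{correlated equilibrium} if $R_j(\rho)\le0$ for every deviation $j$.

\subsection*{Correlated Perfect Equilibrium}
Given a correlated equilibrium $\rho$, let $S_i^\rho$ consist of the strategies that $\rho$ recommends to player $i$ with positive probability, and put $S^\rho=\prod_iS_i^\rho$. Let $J$ be the set of deviations $(i,s_i,t_i)$ with $s_i\in S_i^\rho$, and write $R(\mu)=(R_j(\mu))_{j\in J}$.

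\begin{definition}[Correlated Perfect Equilibrium; KHM]
The equilibrium $\rho$ is \emph{correlated perfect} if it has a \emph{supporting sequence}, that is, a sequence of completely mixed distributions $\rho^k\to\rho$ with $R(\rho^k)\le0$ for all $k$.
\end{definition}

\section{The Dual Representation}\label{sec:dual}
A \emph{deviation plan} $\alpha_i$ for player $i$ assigns a distribution $\alpha_i(\cdot\mid s_i)\in\Delta S_i$ to each recommendation $s_i$. The total gain at $s\in S$ from a profile of plans $\alpha=(\alpha_i)_{i\in N}$ is
\[
G_\alpha(s):=\sum_{i\in N}\sum_{t_i\in S_i}\alpha_i(t_i\mid s_i)\bigl[u_i(t_i,s_{-i})-u_i(s)\bigr].
\]

\begin{definition}[Restricted dual vector]
A profile of plans $\alpha$ is a \emph{dual vector} if $G_\alpha(s)\ge0$ for all $s\in S$. It is \emph{$S^\rho$-restricted} if $\alpha_i(s_i\mid s_i)=1$ whenever $s_i\notin S_i^\rho$.
\end{definition}

An $S^\rho$-restricted profile is determined by its \emph{weights} $a_j:=\alpha_i(t_i\mid s_i)$, for $j=(i,s_i,t_i)\in J$. Every probability vector $a$ on $J$ is the weight vector of such a profile: after each recommendation, assign the unused probability to obedience. Exchanging the order of summation gives
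\begin{equation}\label{eq:identity}
\sum_{s\in S}\mu(s)\,G_\alpha(s)=a\cdot R(\mu)\qquad\text{for all }\mu\in\Delta S.
\end{equation}

\begin{theorem}[KHM]\label{thm:dual}
Let $\rho$ be a correlated equilibrium. Then $\rho$ is correlated perfect if and only if each $S^\rho$-restricted dual vector $\alpha$ satisfies $G_\alpha(s)=0$ at all $s\in S$.
\end{theorem}

The idea of the proof is as follows. If $\rho$ is not correlated perfect, a trembling mediator cannot eliminate all regret. At her least-squares optimum, deviating in proportion to regret is profitable, and her first-order condition says that it is at least as profitable against every other distribution available to her. As the trembles vanish, these distributions come to approximate every pure profile, so the limiting plans form a dual vector. The gain does not disappear in the limit, because the finitely many deviations that survive are all strictly profitable at one and the same stage of the sequence.

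\subsection*{An Illustrative Example}
Figure~\ref{fig:game} shows a game of \citet{DM1996} that KHM also study. Let $\rho$ be uniform on the four profiles at which exactly one player $i$ plays $x_i$. This is a correlated equilibrium with $S^\rho=S$.

\begin{figure}[htbp]
\[
\begin{array}{c|ccc}
 & x_2 & y_2 & z_2\\ \hline
x_1 & 0,0 & 0,0 & 0,0\\
y_1 & 0,0 & 1,-2 & -2,1\\
z_1 & 0,0 & -2,1 & 1,-2
\end{array}
\]
\caption{The Dhillon--Mertens game.}
\label{fig:game}
\end{figure}

Suppose every profile must have probability at least $1/k$, where $k\ge9$. The regrets of the four deviations from $y_i$ or $z_i$ to $x_i$ add up to the probability of $T=\{y_1,z_1\}\times\{y_2,z_2\}$, which is at least $4/k$. The sum of squared positive regrets is therefore at least $4/k^2$. The mediator attains this bound by putting $1/k$ on each profile other than $(x_1,x_2)$: those four regrets then equal $1/k$, and no other regret is positive. Normalizing gives weight $1/4$ to each of the four deviations. The total gain is $1/4$ on $T$ and zero elsewhere, so $\rho$ is not correlated perfect.

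\section{Relation to Farkas' Lemma}\label{sec:farkas}
The next example is not needed for the proof. It shows that a proof of Theorem~\ref{thm:dual} which cites Farkas' Lemma assumes a special case of the theorem.

\begin{example}
Let $B$ be a real $m\times n$ matrix, and let $S_1=\{0,\dots,m\}$ and $S_2=\{0,\dots,n\}$. Set $u_1(p,q)=B_{pq}$ for $p,q\ge1$, and let all other payoffs be zero. The point mass $\rho$ at $(0,0)$ is a correlated equilibrium. Under $\mu$, player~1's regrets from leaving strategy $0$ form the vector $Bx$, where $x_q=\mu(0,q)$ for $q\ge1$. Hence $\rho$ is correlated perfect exactly when $Bx\le0$ has a strictly positive solution. For a restricted profile $\alpha$, put $y_p=\alpha_1(p\mid0)$ for $p\ge1$. Then $G_\alpha(0,q)=(y^\top B)_q$ for $q\ge1$, and $G_\alpha$ vanishes elsewhere.

Theorem~\ref{thm:dual} thus says that exactly one of the following holds: $Bx\le0$ for some strictly positive $x$, or $y^\top B$ is nonnegative and nonzero for some $y\ge0$. This is a classical alternative \citep{Tucker1956}. Now take $B=[\,-A\;\;A\;\;b\,]$, write $x=(x',x'',\tau)$, and put $z=(x'-x'')/\tau$. The first case becomes the solvability of $Az\ge b$. The second becomes the existence of $y\ge0$ with $y^\top A=0$ and $y\cdot b>0$. This is the form of Farkas' Lemma that KHM cite.
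\end{example}

\section{Conclusion}
The dual representation of CPE follows from the first-order condition of a mediator who must tremble and who minimizes squared positive regret. This also gives an interpretation to the dual vector that rules out perfection: its weights are the limiting shares of the regret that she cannot remove.

\begin{thebibliography}{99}

\bibitem[Aumann(1974)]{Aumann1974}
\textsc{Aumann, R.~J.} (1974): ``Subjectivity and Correlation in Randomized Strategies,'' \emph{Journal of Mathematical Economics}, 1, 67--96.

\bibitem[Bertsekas and Ozdaglar(2002)]{BO2002}
\textsc{Bertsekas, D.~P. and A.~E. Ozdaglar} (2002): ``Pseudonormality and a Lagrange Multiplier Theory for Constrained Optimization,'' \emph{Journal of Optimization Theory and Applications}, 114, 287--343.

\bibitem[Dax(1997)]{Dax1997}
\textsc{Dax, A.} (1997): ``An Elementary Proof of Farkas' Lemma,'' \emph{SIAM Review}, 39, 503--507.

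\bibitem[Dhillon and Mertens(1996)]{DM1996}
\textsc{Dhillon, A. and J.-F. Mertens} (1996): ``Perfect Correlated Equilibria,'' \emph{Journal of Economic Theory}, 68, 279--302.

\bibitem[Hart and Mas-Colell(2000)]{HM2000}
\textsc{Hart, S. and A. Mas-Colell} (2000): ``A Simple Adaptive Procedure Leading to Correlated Equilibrium,'' \emph{Econometrica}, 68, 1127--1150.

\bibitem[Hart and Schmeidler(1989)]{HS1989}
\textsc{Hart, S. and D. Schmeidler} (1989): ``Existence of Correlated Equilibria,'' \emph{Mathematics of Operations Research}, 14, 18--25.

\bibitem[Hestenes(1975)]{Hestenes1975}
\textsc{Hestenes, M.~R.} (1975): \emph{Optimization Theory: The Finite Dimensional Case}, New York: Wiley.

\bibitem[Kager(2022)]{Kager2022}
\textsc{Kager, W.} (2022): ``A Short Simple Proof of Closedness of Convex Cones and Farkas' Lemma,'' arXiv:2208.11678.

\bibitem[Kline et~al.(2026)Kline, Huang, and Man]{KHM2026}
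\textsc{Kline, J.~J., W. Huang, and P. Man} (2026): ``Correlated Perfect Equilibrium,'' arXiv:2510.07906, version dated August 31, 2026.

\bibitem[McShane(1973)]{McShane1973}
\textsc{McShane, E.~J.} (1973): ``The Lagrange Multiplier Rule,'' \emph{American Mathematical Monthly}, 80, 922--925.

\bibitem[Myerson(1997)]{Myerson1997}
\textsc{Myerson, R.~B.} (1997): ``Dual Reduction and Elementary Games,'' \emph{Games and Economic Behavior}, 21, 183--202.

\bibitem[Nau and McCardle(1990)]{NM1990}
\textsc{Nau, R.~F. and K.~F. McCardle} (1990): ``Coherent Behavior in Noncooperative Games,'' \emph{Journal of Economic Theory}, 50, 424--444.

\bibitem[Selten(1975)]{Selten1975}
\textsc{Selten, R.} (1975): ``Reexamination of the Perfectness Concept for Equilibrium Points in Extensive Games,'' \emph{International Journal of Game Theory}, 4, 25--55.

\bibitem[Tucker(1956)]{Tucker1956}
\textsc{Tucker, A.~W.} (1956): ``Dual Systems of Homogeneous Linear Relations,'' in \emph{Linear Inequalities and Related Systems}, ed.\ by H.~W. Kuhn and A.~W. Tucker, Princeton University Press, 3--18.

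\bibitem[von Stengel(2022)]{vS2022}
\textsc{von Stengel, B.} (2022): ``Zero-Sum Games and Linear Programming Duality,'' arXiv:2205.11196.

\end{thebibliography}

\appendix
\section{Omitted Proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Suppose $\rho$ has a supporting sequence $(\rho^k)$, and let $\alpha$ be an $S^\rho$-restricted dual vector with weights $a$. By \eqref{eq:identity}, $\sum_s\rho^1(s)G_\alpha(s)=a\cdot R(\rho^1)\le0$. Since $\rho^1$ is completely mixed and $G_\alpha\ge0$, we get $G_\alpha(s)=0$ for all $s$.

Conversely, suppose $\rho$ is not correlated perfect. Then $R(\mu)^+\ne0$ for every completely mixed $\mu$, since otherwise $(1-\frac1k)\rho+\frac1k\mu$ would be a supporting sequence. For $k\ge|S|$, let $\mu^k$ minimize $\|R(\mu)^+\|^2$ over the nonempty compact convex set
\[
\Delta_k:=\{\mu\in\Delta S:\mu(s)\ge1/k\text{ for all }s\in S\},
\]
and let $a^k$ be the probability vector proportional to $R(\mu^k)^+$. The derivative of $(x^+)^2$ is $2x^+$, so the first-order condition for moving from $\mu^k$ toward $\nu\in\Delta_k$ reads $R(\mu^k)^+\cdot\bigl(R(\nu)-R(\mu^k)\bigr)\ge0$. Hence
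\begin{equation}\label{eq:foc}
a^k\cdot R(\nu)\ \ge\ a^k\cdot R(\mu^k)\ >\ 0\qquad\text{for all }\nu\in\Delta_k.
\end{equation}
Pass to a subsequence along which $a^k$ converges to a probability vector $a$, and let $\alpha$ be the $S^\rho$-restricted profile with weights $a$.

Each completely mixed $\nu$ lies in $\Delta_k$ for all large $k$, so \eqref{eq:foc} gives $a\cdot R(\nu)\ge0$. Letting $\nu$ tend to the point mass at any $s\in S$, we obtain $G_\alpha(s)\ge0$ from \eqref{eq:identity}. Thus $\alpha$ is a dual vector.

Finally, since $J$ is finite, there is a $k$ such that $a^k_j>0$, and hence $R_j(\mu^k)>0$, for every $j$ with $a_j>0$. Then $a\cdot R(\mu^k)>0$, so by \eqref{eq:identity}, $G_\alpha(s)>0$ for some $s\in S$.
\end{proof}

\end{document}
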